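\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{summary}{Summary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bsr}{\boldsymbol{r}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}

\allowdisplaybreaks

\begin{document}
\title[Discrepancy of Cartesian products]{The exact order of the combinatorial discrepancy of Cartesian products}
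\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the combinatorial discrepancy of $N$ points with respect to Cartesian products of balls, half-spaces and other semialgebraic sets. For products of two discs Matou\v{s}ek proved the bound $O(N^{1/4+\varepsilon})$, thereby answering a question of Beck and Chen. We show that the exact order is $N^{1/4}(\log N)^{5/4}$.

More generally, if the largest dimension of a factor is $d\ge 2$ and if it occurs $\nu\ge 2$ times, then the exact order is $N^{1/2-1/(2d)}(\log N)^{1/2+(\nu-1)(d+1)/(2d)}$. The upper bound comes from low rank approximations built on polynomial partitions. The lower bound comes from the metric entropy of the convex hull of the test sets, which we estimate with a Gaussian version of Roth's test function.

We also prove that no logarithm occurs for products of half-spaces with a single factor of largest dimension. Together with the recent solution of Tusn\'ady's problem, this gives the order of the discrepancy for every product of half-spaces.
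\end{abstract}

\maketitle

\section{Introduction}

We consider two-colorings of finite point sets which are as balanced as possible on a given class of test sets. Our test sets are Cartesian products, the basic example being the product of two discs in $\RR^4$. We begin with the definitions.

Let $\cA$ be a family of subsets of a Euclidean space and let $\cP$ be a finite point set in this space. The {\it (combinatorial) discrepancy} of $\cP$ and the {\it discrepancy function} of $\cA$ are
$$\disc(\cP,\cA):=\min_{\chi:\cP\to\{-1,1\}}\ \max_{B\in\cA}\Big|\sum_{x\in\cP\cap B}\chi(x)\Big|,\qquad \disc_N(\cA):=\max_{|\cP|\le N}\disc(\cP,\cA).$$

A family $\cA$ is called {\it semialgebraic} if there is a number $b$, its {\it complexity}, such that each member is a Boolean combination of at most $b$ sets $\{x : p(x)\ge 0\}$ with real polynomials $p$ of degree at most $b$. We call $\cA$ {\it rich} if for every finite set $\cP$ and every closed half-space $H$ there is an $A\in\cA$ with $A\cap\cP=H\cap\cP$. The families of all half-spaces, all balls, all ellipsoids, all simplices and all rotated boxes are semialgebraic and rich.

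The {\it Cartesian product} of families $\cA_l$ in $\RR^{d_l}$, $l=1,\dots,k$, is
$$\cA_1\times\dots\times\cA_k:=\{A_1\times\dots\times A_k\ :\ A_l\in\cA_l\}.$$
For such a product we always write
$$d:=\max_l d_l\qquad\mbox{and}\qquad \nu:=|\{l : d_l=d\}|.$$
The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the dimensions and the complexities of the factors. For a multi-index $\bsr$ we denote by $|\bsr|$ the sum of its entries.

For half-spaces in $\RR^d$ the discrepancy function has the order $N^{1/2-1/(2d)}$. The lower bound goes back to Alexander~\cite{Al} (see also \cite{CMS}), and the upper bound is due to Matou\v{s}ek~\cite{Mat95}. General references are the books \cite{BC,DT,Mat99}.

Beck and Chen asked whether the discrepancy for products of two discs is governed by the dimension of the factors or by that of the whole space. Matou\v{s}ek~\cite{Mat00} decided this by proving the bound $O(N^{1/4+\varepsilon})$ for every $\varepsilon>0$. His method also applies to other products, provided that the arrangements in the factors have suitable cell decompositions. Thus the exponent of $N$ is the same as for one disc. To our knowledge the order of magnitude has remained open, even for the product of two half-planes.

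When all factors are one-dimensional, the test sets are axis-parallel boxes and the question is Tusn\'ady's problem. It was solved in 2026: the order is $(\log N)^{k-1/2}$ for $k\ge2$. We refer to Wengiel~\cite{Wen}, who also describes the planar lower bound of Wei and the concurrent solution of Lei. Our proofs do not use these results.

Here we determine the order of magnitude for $d\ge 2$ and $\nu\ge2$, and for half-spaces also for $\nu=1$. Section~\ref{sec:general} relates discrepancy to matrix factorization and to metric entropy. The main results, Theorems~\ref{thm1} and~\ref{thm2}, are stated and discussed in Section~\ref{sec:main}. Sections~\ref{sec:proof1}--\ref{sec:proof2} contain their proofs.

\section{General results about discrepancy, factorization and entropy}\label{sec:general}

For a real matrix $M$ let $\gamma_2(M)$ be the minimum, over all factorizations $M=UV$, of the largest Euclidean norm of a row of $U$ times the largest Euclidean norm of a column of $V$. By $\|M\|_*$ we denote the sum of the singular values.

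\begin{prop}\label{pr:gamma}
For every real matrix $M$ with $n$ rows we have
$$\gamma_2(M)=\max_{w,u}\Big\|\big(\sqrt{w_i}\,M_{ij}\sqrt{u_j}\big)_{i,j}\Big\|_*,$$
where $w$ and $u$ range over probability vectors. Moreover, there is a vector $\chi$ with entries $\pm1$ such that $\|M\chi\|_\infty\le C\gamma_2(M)\sqrt{\log(2n)}$, where $C$ is an absolute constant.
\end{prop}

\begin{proof}
The identity is due to Lee, Shraibman and \v{S}palek~\cite{LSS}, and the inequality is a consequence of Banaszczyk's theorem~\cite{Ban}. Both can be found in \cite{MNT}.
\end{proof}

Let $F$ be a class of real functions on some set and let $s>0$. A finite subset $\sigma$ of the domain is {\it $s$-shattered} if there is a function $g$ on $\sigma$ with the following property: for every $\sigma_+\subseteq\sigma$ some $f\in F$ satisfies $f\ge g+s$ on $\sigma_+$ and $f\le g$ on $\sigma\setminus\sigma_+$. Let $v(F,s)$ be the largest size of such a set.

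\begin{prop}\label{pr:RV}
There are absolute constants $c_0,C_0>0$ with the following property. Suppose that $v(F,4s)\le \frac12 v(F,s)$ for all $s>0$. Let $\mu$ be a finitely supported probability measure and let $t>0$. If $f_1,\dots,f_J\in F$ have mutual distances at least $t$ in $L_2(\mu)$, then $\log J\le C_0\,v(F,c_0t)$.
\end{prop}

\begin{proof}
This is a theorem of Rudelson and Vershynin, see \cite[Theorem~1.3]{RV}.
\end{proof}

Let $F(\cA)$ be the absolutely convex hull of the indicator functions $\one_B$ with $B\in\cA$. Sets shattered by a convex hull have large discrepancy (compare Mendelson~\cite{Men}). Combined with Proposition~\ref{pr:RV}, this yields an entropy bound in which no logarithm is lost.

\begin{cor}\label{cor:entropy}
There is an absolute constant $C$ with the following property. Let $\cA$ be a family of Borel sets with a non-empty member, let $\mu$ be a Borel probability measure and let $N\in\NN$. Then $F(\cA)$ can be covered by at most $\mathrm{e}^{CN}$ closed balls of radius $C\disc_N(\cA)/N$ in $L_2(\mu)$.
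\end{cor}

\begin{proof}
Put $F=F(\cA)$ and $t=2\disc_N(\cA)/N>0$. Suppose that $\sigma$ is $s$-shattered. For every coloring $\chi$ of $\sigma$ there are $f_+,f_-\in F$ with $\chi\cdot(f_+-f_-)\ge s$ on $\sigma$. Summing over $\sigma$ and using convexity gives $\disc(\sigma,\cA)\ge s|\sigma|/2$. Hence no set of $N$ points is $s$-shattered if $s>t$, and
$$v(F,s)\le Nt/s\qquad\mbox{for all } s>t.$$

Let $f_1,\dots,f_J\in F$ have mutual distances greater than $2t/c_0$ in $L_2(\mu)$. By the law of large numbers the same holds for a probability measure supported on a finite set $X$. Define
$$u(s):=\begin{cases}\lfloor Nt/s\rfloor & \mbox{if } s>t,\\ \lfloor (N+|X|)t/s\rfloor & \mbox{if } 0<s\le t.\end{cases}$$
This function is non-increasing and left-continuous. It satisfies $v(F|_X,s)\le u(s)$ and $4u(4s)\le u(s)$ for all $s>0$.

For $i\in\NN$ let $s_i=\max\{s: u(s)\ge i\}$. Let $F'$ consist of all functions $f$ on the disjoint union of $X$ and $\NN$ with $f|_X\in F|_X$ and $0\le f(i)\le s_i$ for all $i$. Then $v(F',s)=v(F|_X,s)+u(s)$, and therefore
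$$v(F',4s)\le 2u(4s)\le \tfrac12 u(s)\le\tfrac12 v(F',s).$$
Proposition~\ref{pr:RV}, applied to $F'$, gives $\log J\le 2C_0u(2t)\le C_0N$. The balls of radius $2t/c_0$ around a maximal family $f_1,\dots,f_J$ cover $F$.
\end{proof}

\begin{summary}\rm
An upper bound on $\disc_N(\cA)$ follows from upper bounds on the singular values of all weighted incidence matrices. A lower bound follows from a lower bound on the covering numbers of $F(\cA)$ in $L_2(\mu)$, and here $\mu$ may be a continuous measure.
\end{summary}

\section{Exact discrepancy orders}\label{sec:main}

\paragraph{Several factors of largest dimension.}
Our main result is the following.

\begin{thm}\label{thm1}
Let $\cA=\cA_1\times\dots\times\cA_k$ be a product of semialgebraic families with $d\ge2$. Then for all $N\ge2$ we have
$$\disc_N(\cA)\lesssim N^{\frac12-\frac1{2d}}(\log N)^{\frac12+(\nu-1)\frac{d+1}{2d}}.$$
If the factors are rich and $\nu\ge2$, then for all $N\ge 2$ we have
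$$\disc_N(\cA)\asymp N^{\frac12-\frac1{2d}}(\log N)^{\frac12+(\nu-1)\frac{d+1}{2d}}.$$
\end{thm}

The proof is given in Section~\ref{sec:proof1}. For products of $k\ge2$ discs, or of $k\ge 2$ half-planes, the order is
$$N^{1/4}(\log N)^{(3k-1)/4}.$$
In the case $k=2$ of Beck and Chen it is $N^{1/4}(\log N)^{5/4}$. Factors of dimension less than $d$ affect only the constants. Formally putting $d=1$ and $\nu=k$ in the theorem gives $(\log N)^{k-1/2}$, which is the order in Tusn\'ady's problem.

\begin{rem}\rm
Under the assumptions of the second part of Theorem~\ref{thm1} we also obtain the largest possible $\gamma_2$ norm of the incidence matrix of $\cA$ on $N$ points. It has the order
$$N^{\frac12-\frac1{2d}}(\log N)^{(\nu-1)\frac{d+1}{2d}}.$$
The upper bound is \eqref{eq:gammabound} below. The lower bound follows from Theorem~\ref{thm1} and Proposition~\ref{pr:gamma}, because the number of distinct rows is polynomial in $N$.
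\end{rem}

\paragraph{One factor of largest dimension.}
For $\nu=1$ the upper bound in Theorem~\ref{thm1} contains the factor $\sqrt{\log N}$. For half-spaces this factor can be removed, so the assumption $\nu\ge2$ in the second part is necessary.

\begin{thm}\label{thm2}
Let $\cA_l$ be the family of closed half-spaces in $\RR^{d_l}$ for $l=1,\dots,k$, and suppose that $d\ge2$ and $\nu=1$. Then
$$\disc_N(\cA_1\times\dots\times\cA_k)\asymp N^{\frac12-\frac1{2d}}.$$
\end{thm}

The proof iterates the argument of \cite{Mat95} and is given in Section~\ref{sec:proof2}.

\medskip
\noindent{\bf Discussion of the remaining cases.}
Theorems~\ref{thm1} and~\ref{thm2} cover all products of half-spaces with $d\ge2$. For other rich families with $\nu=1$, for instance for cylinders, our upper bound exceeds the half-space lower bound by the factor $\sqrt{\log N}$. By the transference principle (see \cite[Section~1.3]{Mat99}) our upper bounds carry over to the discrepancy with respect to the Lebesgue measure on the unit cube. Our lower bound in Theorem~\ref{thm1} does not carry over, and we make no claim about the exact order in that setting.

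\section{The proof of Theorem~\ref{thm1}}\label{sec:proof1}

We need two lemmas. The first one says that the incidence matrix of a product differs in few entries from a matrix of small rank.

\begin{lem}\label{le:rank}
Let $\cA$ be a product of semialgebraic families and let $\cP$ be a finite point set. Let $(B_i)_{i\in I}$ be a finite system of members of $\cA$ with weights $w_i\ge0$ of sum $W$, and put $M(i,\bsx)=\one_{B_i}(\bsx)$ for $i\in I$ and $\bsx\in\cP$. Then for every integer $m\ge0$ there is a matrix $M'$ with entries in $\{0,1\}$ such that
$$\rank M'\lesssim 2^{md}(m+1)^{\nu-1}$$
and
$$\sum_{i\in I}w_i\,|M(i,\bsx)-M'(i,\bsx)|\lesssim 2^{-m}(m+1)^{\nu-1}\,W\qquad\mbox{for all }\bsx\in\cP.$$
\end{lem}

The second one bounds covering numbers from below.

\begin{lem}\label{le:cover}
Let $d,\nu\ge2$, let $\cA$ be the family of products of $\nu$ closed half-spaces in $\RR^d$, and let $Q=[-5,5]^{d\nu}$. There is a constant $c=c(d,\nu)>0$ such that, if $F(\cA)$ is covered by $J$ closed balls of radius $\tau$ in $L_2(Q)$, then
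$$\frac{2^{m(d+1)/2}}{\sqrt m}\,\tau+\left(\frac{\log(2J)}{m^{\nu-1}2^{md}}\right)^{1/2}\ge c\qquad\mbox{for all } m\in\NN.$$
\end{lem}

These lemmas are proved in the next two sections. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $m\in\NN$ satisfies $m^{\nu-1}2^{md}\asymp N$, then $m\asymp\log N$ and
\begin{equation}\label{eq:scale}
m^{\nu-1}2^{m(d-1)/2}\asymp N^{\frac12-\frac1{2d}}(\log N)^{(\nu-1)\frac{d+1}{2d}}.
\end{equation}

We start with the upper bound. Let $|\cP|\le N$ and let $M$ be the incidence matrix of the distinct sets $B\cap\cP$ with $B\in\cA$. A polynomial inequality of bounded degree is a linear inequality in boundedly many monomials. Hence $M$ has at most $N^{O(1)}$ rows.

Fix probability vectors $w,u$, and let $s_1\ge s_2\ge\dots$ be the singular values of the weighted matrix in Proposition~\ref{pr:gamma}. At most $N$ of them are non-zero, and $\sum_i s_i^2\le1$. The sum $\sum_{i>R}s_i^2$ is the squared Frobenius distance to the matrices of rank at most $R$. So Lemma~\ref{le:rank} shows that
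$$\sum_{i>R_j}s_i^2\lesssim 2^{-j}(j+1)^{\nu-1},\qquad\mbox{where } R_j:=C\,2^{jd}(j+1)^{\nu-1}$$
with a suitable integer constant $C$. Let $m$ be the least positive integer with $R_m\ge N$. We apply the Cauchy--Schwarz inequality to each block $R_j<i\le R_{j+1}$. Since $d\ge2$, this gives
$$\sum_i s_i\lesssim 1+\sum_{j=0}^{m-1}2^{j(d-1)/2}(j+1)^{\nu-1}\lesssim m^{\nu-1}2^{m(d-1)/2}.$$
By \eqref{eq:scale} and the first part of Proposition~\ref{pr:gamma},
\begin{equation}\label{eq:gammabound}
\gamma_2(M)\lesssim N^{\frac12-\frac1{2d}}(\log N)^{(\nu-1)\frac{d+1}{2d}}.
\end{equation}
The second part of that proposition yields the upper bound.

Now let the factors be rich and let $\nu\ge2$. We may use point sets whose projection to each factor of dimension less than $d$ is a single point. By richness it is therefore enough to prove the lower bound for the family $\cA$ of Lemma~\ref{le:cover}. Corollary~\ref{cor:entropy}, with the normalized Lebesgue measure on $Q$, gives a covering with
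$$\log(2J)\le C_1N\qquad\mbox{and}\qquad \tau\le C_1\disc_N(\cA)/N.$$
Let $m$ be the least positive integer with $m^{\nu-1}2^{md}\ge 4C_1N/c^2$. Then $m^{\nu-1}2^{md}\asymp N$, and the second summand in Lemma~\ref{le:cover} is at most $c/2$. It follows that
$$\disc_N(\cA)\gtrsim N\tau\gtrsim N\sqrt m\;2^{-m(d+1)/2}\asymp\sqrt m\; m^{\nu-1}2^{m(d-1)/2}.$$
By \eqref{eq:scale} this is the asserted lower bound.
\end{proof}

\section{The proof of Lemma~\ref{le:rank}}

We use the following polynomial partitioning theorem of Guth~\cite{Guth}. Let $\mathcal Z$ be a finite set of hypersurfaces in $\RR^e$, each the zero set of a non-constant polynomial of degree at most $b$. Then for every $D\ge1$ there is a non-zero polynomial $P$ of degree at most $D$ such that each connected component of $\{P\ne0\}$ meets at most $C(e,b)\,|\mathcal Z|/D$ members of $\mathcal Z$. We also use the classical fact that $\{P\ne0\}$ has at most $C(e)D^e$ components (see \cite{War}).

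A set {\it crosses} a finite set $\sigma$ if it contains some but not all points of $\sigma$.

\begin{lem}\label{le:part}
Let $X\subseteq\RR^e$ be finite and non-empty. Let $(A_i)_{i\in I}$ be a finite system of members of a semialgebraic family, with weights $w_i\ge0$ of sum $W$. Then there are partitions $\Pi_0=\{X\},\Pi_1,\Pi_2,\dots$ of $X$, each refining the previous one, such that $|\Pi_j|\lesssim2^{je}$ and every class of $\Pi_j$ is crossed by sets $A_i$ of total weight $\lesssim 2^{-j}W$.
\end{lem}

\begin{proof}
We may assume that $W>0$. Put $n_i=\lceil |I|w_i/W\rceil$, so that $\sum_i n_i\le2|I|$. Let $p$ be a non-constant polynomial in the description of $A_i$. For all small $\varepsilon>0$ the polynomial $p+\varepsilon$ is positive on $X\cap\{p\ge0\}$ and negative on the rest of $X$. For each pair $(i,p)$ we choose $n_i$ such values of $\varepsilon$. Different level sets of one polynomial are disjoint, so we can arrange that all the non-empty sets $\{p+\varepsilon=0\}$ obtained in this way are distinct. They form a set $\mathcal Z$ with $|\mathcal Z|\le2b|I|$.

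For $j\ge1$ let $P_j$ be the polynomial given by Guth's theorem for $D=2^j$. Move every $x\in X$ to a nearby point $\tilde x$ at which no $P_j$ vanishes, without changing the sign of any of the chosen polynomials $p+\varepsilon$. Put $x$ and $y$ in the same class of $\Pi_j$ if $\tilde x$ and $\tilde y$ lie in the same component of $\{P_1\cdots P_j\ne0\}$. These partitions are nested. Since $P_1\cdots P_j$ has degree less than $2^{j+1}$, we have $|\Pi_j|\lesssim 2^{je}$.

Let $j\ge1$ and $\sigma\in\Pi_j$. The moved points of $\sigma$ lie in one component $U$ of $\{P_j\ne0\}$. If $A_i$ crosses $\sigma$, then so does one of the sets $\{p\ge0\}$ in its description. The corresponding $n_i$ polynomials $p+\varepsilon$ change sign on $U$, so their zero sets meet $U$. Therefore
$$\sum_{i\,:\,A_i\text{ crosses }\sigma}w_i\le\frac W{|I|}\sum_{i\,:\,A_i\text{ crosses }\sigma}n_i\lesssim 2^{-j}W.$$
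For $j=0$ this bound is trivial.
\end{proof}

The factors are now treated one after another, as in \cite{Mat00} and in multi-level data structures for range searching.

\begin{proof}[Proof of Lemma~\ref{le:rank}]
We order the factors so that $d_k=d$ and use induction on $k$. For $k=1$ apply Lemma~\ref{le:part} to $\cP$. Put $M'(i,x)=1$ if the class of $x$ in $\Pi_m$ is contained in $B_i$, and $M'(i,x)=0$ otherwise. Then $\rank M'\le|\Pi_m|$, and $M'(i,x)\ne M(i,x)$ is possible only if $B_i$ crosses the class of $x$.

For $k\ge2$ write $\bsx=(x_1,\bar\bsx)$ and $B_i=A_i\times\bar B_i$. Apply Lemma~\ref{le:part} to the sets $A_i$ and to the projection of $\cP$ onto the first factor. For $\sigma\in\Pi_j$ let $I_{j,\sigma}$ be the set of those $i$ for which $A_i$ contains $\sigma$ and, if $j\ge1$, crosses the class of $\Pi_{j-1}$ containing $\sigma$. The weight of $I_{j,\sigma}$ is $\lesssim2^{-j}W$.

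Let $\sigma_j$ be the class of $x_1$ in $\Pi_j$. The sets $I_{j,\sigma_j}$, $0\le j\le m$, are pairwise disjoint, and $M(i,\bsx)=\one_{\bar B_i}(\bar\bsx)$ for $i$ in their union. For every other $i$ either $M(i,\bsx)=0$ or $A_i$ crosses $\sigma_m$.

For $0\le j\le m$ and $\sigma\in\Pi_j$ we apply the induction hypothesis to the sets $\bar B_i$ with $i\in I_{j,\sigma}$. We use a parameter $m_j\in\{0,\dots,m\}$ chosen below and call the resulting matrix $M'_{j,\sigma}$. Define
$$M'(i,\bsx):=\begin{cases}M'_{j,\sigma_j}(i,\bar\bsx)&\mbox{if $i\in I_{j,\sigma_j}$ for some $j\le m$},\\ 0&\mbox{otherwise.}\end{cases}$$
This is a matrix with entries in $\{0,1\}$, and its rank is at most the sum of the ranks of all the $M'_{j,\sigma}$. Let $\bar\nu\ge1$ be the number of indices $l\ge2$ with $d_l=d$. Then
$$\rank M'\lesssim(m+1)^{\bar\nu-1}\sum_{j=0}^m2^{jd_1+m_jd}$$
and
$$\sum_i w_i|M(i,\bsx)-M'(i,\bsx)|\lesssim 2^{-m}W+(m+1)^{\bar\nu-1}W\sum_{j=0}^m2^{-j-m_j}.$$

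If $d_1=d$, then $\bar\nu=\nu-1$ and we take $m_j=m-j$. The two sums over $j$ equal $(m+1)2^{md}$ and $(m+1)2^{-m}$. If $d_1\le d-1$, then $\bar\nu=\nu$ and we take $m_j=m-\lfloor(1-\frac1{2d})j\rfloor$. The two sums are then at most $2^{(m+1)d}\sum_j2^{-j/2}$ and $2^{-m}\sum_j2^{-j/(2d)}$. In both cases the required bounds follow.
\end{proof}

\section{The proof of Lemma~\ref{le:cover}}

As in Roth's method~\cite{Roth}, we use oscillating functions on product cells of a fixed volume and of all dyadic shapes. We give them Gaussian coefficients and average the test sets with a normalized exponential weight. This weight plays the role of the Riesz products of Hal\'asz~\cite{Hal}, and it is controlled by the second moment computation known from Gaussian multiplicative chaos~\cite{Kah}.

Fix $m\in\NN$. Sums over $\bsr$ in this section run over all $\bsr\in\NN_0^\nu$ with $|\bsr|=m$. The number of these multi-indices is $L\asymp m^{\nu-1}$. Norms and scalar products without subscript are those of $L_2(Q)$.

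\medskip
\paragraph{{\bf The Gaussian function.}}
Let $Z=\{\theta\in\mathbb S^{d-1}:\theta_d\ge\frac34\}\times[0,1]$, with the normalized product of surface measure and length. For $z=(\theta,t)\in Z$ let $H_z=\{x\in\RR^d:\theta\cdot x\le t\}$. With the metric $\delta(z,z')=|\theta-\theta'|+|t-t'|$, a ball of radius $a$ in $Z$ has measure $\lesssim a^d$. For $\bsz\in Z^\nu$ let $B_{\bsz}=H_{z_1}\times\dots\times H_{z_\nu}$. Integrals over $\bsz$ refer to the product probability measure on $Z^\nu$.

Let $\Phi\ge0$ be a non-zero smooth radial function supported in the unit ball of $\RR^d$, and let $\eta(u)$ be its integral over the hyperplane $\{\theta\cdot x=u\}$. The function $\eta$ does not depend on $\theta$. It is smooth and supported in $[-1,1]$. Put $h=\Delta^d\Phi$, where $\Delta$ is the Laplacian, and $\psi=\eta^{(2d-1)}\not\equiv0$. The hyperplane integrals of $h$ are given by $\eta^{(2d)}$. Hence $h_{j,y}(x):=2^{jd}h(2^j(x-y))$ satisfies
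\begin{equation}\label{eq:ridge}
\int_{H_z}h_{j,y}(x)\rd x=\psi\big(2^j(t-\theta\cdot y)\big).
\end{equation}

Let $\omega:\RR^d\to[0,1]$ be smooth, equal to $1$ for $|y|\le3$ and equal to $0$ for $|y|\ge4$. Put $h_{\bsr,\bsy}(\bsx)=\prod_l h_{r_l,y_l}(x_l)$ and $\omega(\bsy)=\prod_l\omega(y_l)$. If $\omega(\bsy)\ne0$, then $h_{\bsr,\bsy}$ is supported in $Q$ and $\|h_{\bsr,\bsy}\|^2\asymp2^{md}$. Therefore
$$\cK f:=2^m\sum_{\bsr}\int\langle f,h_{\bsr,\bsy}\rangle\,h_{\bsr,\bsy}\,\omega(\bsy)\rd\bsy$$
defines a positive semidefinite operator of finite trace on $L_2(Q)$. Let $G$ be a centered Gaussian random element of $L_2(Q)$ with covariance operator $\cK$. Then
\begin{equation}\label{eq:trace}
\EE\|G\|^2=\operatorname{trace}\cK\lesssim L\,2^{m(d+1)}.
\end{equation}
We write $\|f\|_{\cK}:=\langle\cK f,f\rangle^{1/2}$ for the standard deviation of $\langle G,f\rangle$ at a fixed $f$.

The Gaussian process $Y(\bsz):=\langle G,\one_{B_{\bsz}}\rangle$ is continuous. By \eqref{eq:ridge} its covariance is
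$$\Gamma(\bsz,\bsz')=\sum_{\bsr}\prod_{l=1}^\nu\kappa_{r_l}(z_l,z_l'),$$
where
$$\kappa_j(z,z'):=2^j\int_{\RR^d}\psi\big(2^j(t-\theta\cdot y)\big)\,\psi\big(2^j(t'-\theta'\cdot y)\big)\,\omega(y)\rd y .$$

\medskip
\paragraph{{\bf Estimation of the covariance.}}
We claim that, uniformly in $j\ge0$ and $z,z'\in Z$,
\begin{equation}\label{eq:kappa}
\kappa_j(z,z)\gtrsim1\qquad\mbox{and}\qquad|\kappa_j(z,z')|\lesssim\big(1+2^j\delta(z,z')\big)^{-d-1}.
\end{equation}
For the first bound, restrict the integral to $y=v\theta+y^\perp$ with $|v-t|\le2^{-j}$, $y^\perp\perp\theta$ and $|y^\perp|\le1$. On this set $\omega=1$.

For the second bound, note that the integrand is supported in a bounded part of a slab of width $2^{1-j}$, so $|\kappa_j|\lesssim1$. If $\theta\ne\theta'$, then these vectors enclose an angle less than $\pi/2$. Hence there is a unit vector $n\perp\theta$ with $\theta'\cdot n\ge|\theta-\theta'|/\sqrt2$. The first factor of the integrand is constant in direction $n$, and the second one equals
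$$(-2^j\theta'\cdot n)^{-d-1}\,\partial_n^{d+1}\Big[\eta^{(d-2)}\big(2^j(t'-\theta'\cdot y)\big)\Big].$$
Integration by parts moves the derivatives onto $\omega$. Together with the trivial bound this gives $|\kappa_j(z,z')|\lesssim(1+2^j|\theta-\theta'|)^{-d-1}$. Finally, the integrand vanishes unless $|t-t'|\le2^{1-j}+4|\theta-\theta'|$. This proves \eqref{eq:kappa}.

Write $\delta_l=\delta(z_l,z_l')$. From \eqref{eq:kappa} we obtain
\begin{equation}\label{eq:Gamma}
\Gamma(\bsz,\bsz)\gtrsim L\qquad\mbox{and}\qquad|\Gamma(\bsz,\bsz')|\lesssim S:=\sum_{\bsr}\prod_{l=1}^\nu(1+2^{r_l}\delta_l)^{-d-1}.
\end{equation}
Outside a null set of pairs $(\bsz,\bsz')$ all $\delta_l$ are positive, and we put
$$\Lambda:=1+\log_2\max\Big\{1,\frac1{2^m\delta_1\cdots\delta_\nu}\Big\}.$$
The numbers $a_l=r_l+\log_2\delta_l$ have sum at least $1-\Lambda$. If $\max_l a_l\le i$ for an integer $i\ge0$, then each $a_l$ lies in $[1-\Lambda-(\nu-1)i,\,i]$. As $\bsr$ is determined by $\nu-1$ of its entries, this happens for at most $(\nu i+\Lambda)^{\nu-1}$ multi-indices. If $\max_l a_l>i-1$, then the corresponding term of $S$ is at most $2^{1-i}$. Thus
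$$S\le\sum_{i\ge0}2^{1-i}(\nu i+\Lambda)^{\nu-1}\lesssim\Lambda^{\nu-1}.$$
We also have $S\le L\lesssim m^{\nu-1}$. Since $\nu\ge2$, the two bounds give $S\lesssim m^{\nu-2}\Lambda$. We can therefore fix a constant $\varepsilon=\varepsilon(d,\nu)>0$ such that
\begin{equation}\label{eq:lambda}
\lambda:=\varepsilon\,m^{1-\nu/2}\qquad\mbox{satisfies}\qquad \mathrm e^{\lambda^2|\Gamma|}\le2^{\Lambda/2}.
\end{equation}
For every $\bsr$ with $|\bsr|=m$ it follows that
\begin{equation}\label{eq:weight}
(1+|\Gamma|)\,\mathrm e^{\lambda^2|\Gamma|}\lesssim\Lambda^{\nu-1}2^{\Lambda/2}\lesssim2^{\Lambda}\le2\prod_{l=1}^\nu\max\Big\{1,\frac1{2^{r_l}\delta_l}\Big\}.
\end{equation}

Since $d\ge2$, the function $1/\delta$ is integrable on $Z\times Z$. Hence \eqref{eq:weight} implies
\begin{equation}\label{eq:I1}
\iint\mathrm e^{\lambda^2|\Gamma|}\rd\bsz\rd\bsz'\lesssim1.
\end{equation}
Splitting $Z\times Z$ into the sets on which $2^{i-1}<2^j\delta\le2^i$, we further find
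$$\iint\frac{\max\{1,(2^j\delta)^{-1}\}}{(1+2^j\delta)^{d+1}}\rd z\rd z'\lesssim\sum_{i\in\ZZ}\frac{\max\{1,2^{-i}\}}{(1+2^i)^{d+1}}\,2^{(i-j)d}\lesssim2^{-jd}.$$
In $\Gamma^2\mathrm e^{\lambda^2|\Gamma|}$ we now estimate one factor $|\Gamma|$ by \eqref{eq:Gamma}. In the term belonging to $\bsr$ we estimate the remaining factors by \eqref{eq:weight} with the same $\bsr$. Each resulting integral is a product of $\nu$ integrals of the type just considered, and so
\begin{equation}\label{eq:I2}
\iint\Gamma^2\,\mathrm e^{\lambda^2|\Gamma|}\rd\bsz\rd\bsz'\lesssim L\,2^{-md}.
\end{equation}

\medskip
\paragraph{{\bf A random average of test sets.}}
Define
$$\rho(\bsz):=\exp\Big(\lambda Y(\bsz)-\frac{\lambda^2}2\Gamma(\bsz,\bsz)\Big),$$
and
$$f:=\int(\rho(\bsz)-1)\,\one_{B_{\bsz}}\rd\bsz,\qquad\xi:=\int(\rho(\bsz)+1)\rd\bsz .$$
Let $F_0$ be the closed absolutely convex hull in $L_2(Q)$ of the compact set $\{\one_{B_{\bsz}}:\bsz\in Z^\nu\}$. Then $F_0$ is compact and lies in the closure of $F(\cA)$. Since $|\rho-1|\le\rho+1$, we have $f/\xi\in F_0$.

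The usual identities for Gaussian variables give
$$\EE\rho(\bsz)=1,\qquad\EE[\rho(\bsz)Y(\bsz)]=\lambda\Gamma(\bsz,\bsz),\qquad\EE[\rho(\bsz)\rho(\bsz')]=\mathrm e^{\lambda^2\Gamma(\bsz,\bsz')}.$$
From \eqref{eq:Gamma}, \eqref{eq:I1}, \eqref{eq:I2} and the inequality $|\mathrm e^u-1|\le|u|\mathrm e^{|u|}$ we obtain
\begin{align}
\EE\langle G,f\rangle&=\lambda\int\Gamma(\bsz,\bsz)\rd\bsz\gtrsim\lambda L,\label{eq:m1}\\
\EE\,\xi^2&=3+\iint\mathrm e^{\lambda^2\Gamma}\rd\bsz\rd\bsz'\lesssim1,\label{eq:m2}\\
\EE\|f\|_{\cK}^2&=\iint\Gamma\,(\mathrm e^{\lambda^2\Gamma}-1)\rd\bsz\rd\bsz'\lesssim\lambda^2L\,2^{-md}.\label{eq:m3}
\end{align}

\medskip
\paragraph{{\bf Comparison with a covering.}}
Suppose that $J$ closed balls of radius $\tau$ cover $F(\cA)$. Then they also cover $F_0$. In each ball which meets $F_0$ we choose a point $f_i$ of $F_0$ at which the continuous seminorm $\|\cdot\|_{\cK}$ is minimal on the intersection. These points are not random. So $\langle G,f_i\rangle=\|f_i\|_{\cK}\,g_i$ almost surely, where each $g_i$ is standard normal or zero. Whatever their joint distribution, $g:=\max_i|g_i|$ satisfies $\EE g^2\lesssim\log(2J)$.

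For every outcome, $f/\xi$ lies in one of the balls. The corresponding point $f_i$ satisfies $\|f-\xi f_i\|\le2\tau\xi$ and $\xi\|f_i\|_{\cK}\le\|f\|_{\cK}$. Consequently
$$\langle G,f\rangle\le2\tau\,\xi\,\|G\|+\|f\|_{\cK}\,g .$$
We take expectations and apply the Cauchy--Schwarz inequality. By \eqref{eq:trace} and \eqref{eq:m1}--\eqref{eq:m3},
$$\lambda L\lesssim\tau\sqrt L\;2^{m(d+1)/2}+\lambda\sqrt{L\,2^{-md}\log(2J)} .$$
Now divide by $\lambda L$. Since $L\asymp m^{\nu-1}$ and, by \eqref{eq:lambda}, $\lambda\sqrt L\asymp\sqrt m$, this is the assertion of Lemma~\ref{le:cover}. \qed

\section{The proof of Theorem~\ref{thm2}}\label{sec:proof2}

We use two known tools. The first is the packing lemma of Haussler~\cite{Hau}, in the form given in \cite[Section~5.3]{Mat99}. Consider $n$ points in $\RR^e$, repetitions being allowed, and let $j\in\NN$. A family of subsets cut off by half-spaces, whose pairwise symmetric differences have more than $2^{-j}n$ elements, has $\lesssim2^{je}$ members.

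The second is the partial coloring theorem of Lovett and Meka~\cite{LM}. Let $\chi_0\in[-1,1]^n$, let $v_i\in\RR^n$ be finitely many vectors, and let $\lambda_i\ge0$ satisfy $\sum_i\exp(-\lambda_i^2/16)\le n/16$. Then there is a $\chi\in[-1,1]^n$ with at least $n/2$ entries equal to $\pm1$ such that $|\langle\chi-\chi_0,v_i\rangle|\le\lambda_i\|v_i\|_2$ for all $i$. (In \cite{LM} these entries are arbitrarily close to $\pm1$. The stated version follows by compactness.)

\begin{proof}[Proof of Theorem~\ref{thm2}]
The lower bound holds already for half-spaces in $\RR^d$, see \cite{Al,CMS}. For the upper bound assume that $d_1=d$, so that $d_l\le d-1$ for $l\ge2$.

We first recall the decomposition from \cite{Mat95}. Given $n$ points in $\RR^e$, let $\mathcal N_0=\{\emptyset\}$, and for $j\ge1$ let $\mathcal N_j$ be a maximal family as in the packing lemma. We stop at the first $j$ with $2^j>n$, where $\mathcal N_j$ contains all subsets cut off by half-spaces. Link each $A\in\mathcal N_j$ to a nearest $A'\in\mathcal N_{j-1}$, and let $\cC_j$ consist of the sets $A\setminus A'$ and $A'\setminus A$. Then $\cC_j$ has $\lesssim2^{je}$ members, each of size at most $2^{1-j}n$. The indicator of a half-space on the given points is a signed sum of indicators of at most two sets from each $\cC_j$.

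Now let $X$ be a set of $n$ points in the product space. Apply this decomposition to $X$ in the first factor, then to each resulting set in the second factor, and so on. We obtain families $\cC_{\bsr}$ for finitely many $\bsr\in\NN^k$. With $i(\bsr):=|\bsr|-r_1$ they satisfy
$$|\cC_{\bsr}|\lesssim2^{|\bsr|d-i(\bsr)}\qquad\mbox{and}\qquad|A|\lesssim2^{-|\bsr|}n\quad\mbox{for }A\in\cC_{\bsr}.$$
On $X$, the indicator of a product of half-spaces is a signed sum of indicators of at most $2^k$ sets from each $\cC_{\bsr}$.

Define the real number $m$ by $2^{md}=cn$, where $c>0$ is a small constant. Put $u(\bsr)=(|\bsr|-m)d-i(\bsr)/2$, and give the sets in $\cC_{\bsr}$ the parameter $\lambda_{\bsr}=(32\max\{u(\bsr),0\})^{1/2}$. For fixed $r_2,\dots,r_k$ the values $u(\bsr)$ lie in an arithmetic progression with difference $d$. Hence
$$\sum_{\bsr}|\cC_{\bsr}|\,\mathrm e^{-\lambda_{\bsr}^2/16}\lesssim cn\sum_{\bsr}2^{-|u(\bsr)|-i(\bsr)/2}\lesssim cn,$$
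with implied constants independent of $c$. We fix $c$ so that the sum on the left is at most $n/16$. The partial coloring theorem then applies with any starting vector. It changes the sum over any product of half-spaces by at most a constant times
$$\sum_{\bsr}\lambda_{\bsr}\sqrt{2^{-|\bsr|}n}=\sqrt{2^{-m}n}\,\sum_{\bsr\,:\,u(\bsr)>0}\lambda_{\bsr}\,2^{-\frac{u(\bsr)}{2d}-\frac{i(\bsr)}{4d}}\lesssim n^{\frac12-\frac1{2d}}.$$

Given at most $N$ points, we start with the zero vector and repeat this step, each time taking for $X$ the points whose value is not yet $\pm1$. The size of $X$ is at least halved in every round. Since $d\ge2$, the errors are bounded by a convergent geometric series, and their total is $\lesssim N^{1/2-1/(2d)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} R. Alexander: Geometric methods in the study of irregularities of distribution. Combinatorica 10 (1990), 115--136.

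\bibitem{Ban} W. Banaszczyk: Balancing vectors and Gaussian measures of $n$-dimensional convex bodies. Random Structures Algorithms 12 (1998), 351--360.

\bibitem{BC} J. Beck and W.W.L. Chen: Irregularities of Distribution. Cambridge University Press, 1987.

\bibitem{CMS} B. Chazelle, J. Matou\v{s}ek and M. Sharir: An elementary approach to lower bounds in geometric discrepancy. Discrete Comput. Geom. 13 (1995), 363--381.

\bibitem{DT} M. Drmota and R.F. Tichy: Sequences, Discrepancies and Applications. Lecture Notes in Mathematics 1651, Springer, 1997.

\bibitem{Guth} L. Guth: Polynomial partitioning for a set of varieties. Math. Proc. Cambridge Philos. Soc. 159 (2015), 459--469.

\bibitem{Hal} G. Hal\'asz: On Roth's method in the theory of irregularities of point distributions. In: Recent Progress in Analytic Number Theory, Vol.~2, Academic Press, 1981, 79--94.

\bibitem{Hau} D. Haussler: Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. J. Combin. Theory Ser. A 69 (1995), 217--232.

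\bibitem{Kah} J.-P. Kahane: Sur le chaos multiplicatif. Ann. Sci. Math. Qu\'ebec 9 (1985), 105--150.

\bibitem{LSS} T. Lee, A. Shraibman and R. \v{S}palek: A direct product theorem for discrepancy. In: Proc. 23rd IEEE Conference on Computational Complexity, 2008, 71--80.

\bibitem{LM} S. Lovett and R. Meka: Constructive discrepancy minimization by walking on the edges. SIAM J. Comput. 44 (2015), 1573--1582.

\bibitem{Mat95} J. Matou\v{s}ek: Tight upper bounds for the discrepancy of half-spaces. Discrete Comput. Geom. 13 (1995), 593--601.

\bibitem{Mat99} J. Matou\v{s}ek: Geometric Discrepancy. Springer, 1999.

\bibitem{Mat00} J. Matou\v{s}ek: On the discrepancy for Cartesian products. J. London Math. Soc. (2) 61 (2000), 737--747.

\bibitem{MNT} J. Matou\v{s}ek, A. Nikolov and K. Talwar: Factorization norms and hereditary discrepancy. Int. Math. Res. Not. IMRN 2020, 751--780.

\bibitem{Men} S. Mendelson: Discrepancy, chaining and subgaussian processes. Ann. Probab. 39 (2011), 985--1026.

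\bibitem{Roth} K.F. Roth: On irregularities of distribution. Mathematika 1 (1954), 73--79.

\bibitem{RV} M. Rudelson and R. Vershynin: Combinatorics of random processes and sections of convex bodies. Ann. of Math. (2) 164 (2006), 603--648.

\bibitem{War} H.E. Warren: Lower bounds for approximation by nonlinear manifolds. Trans. Amer. Math. Soc. 133 (1968), 167--178.

\bibitem{Wen} N. Wengiel: Resolving Tusn\'ady's problem. Preprint, arXiv:2611.06998, 2026.

\end{thebibliography}

\end{document}
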